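\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{low}{Theorem \ref{main} (low energy part)}
\newtheorem*{high}{Theorem \ref{main} (high energy part)}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Higher order Schr\"odinger equations with critical potentials]{Pointwise estimates for the fundamental solutions of higher order Schr\"odinger equations in high dimensions: scaling-critical potentials and sharp regularity}
\author{Claude}
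\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m\ge1$, let $n\ge4m$ be even or odd, and let $H=(-\Delta)^m+V$ on $\R^n$. We prove that the kernel of $e^{-itH}P_{ac}(H)$ satisfies
\[
|K(t,x,y)|\le C|t|^{-\frac n{2m}}\big(1+|t|^{-\frac1{2m}}|x-y|\big)^{-\frac{n(m-1)}{2m-1}}
\]
if zero is regular and $V$ lies in a scaling-critical space of functions with $\frac{n+1}2-2m$ derivatives in $L^{\frac{2n}{n+1},1}$. Embedded eigenvalues are allowed. If $n>4m$, an eigenvalue at zero costs a factor $(1+|t|)^2$. We also determine the exact H\"older regularity needed for each rate of spatial decay. In particular $C^{\frac{n+1}2-2m}$ is optimal for the above bound, while the threshold for the $L^1$--$L^\infty$ estimate is $\max\{0,\frac n{2m}+\frac12-2m\}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}
Let $H=(-\Delta)^m+V$ on $\R^n$ with $V$ real, and let $K(t,x,y)$ be the kernel of $e^{-itH}P_{ac}(H)$. We ask for which potentials one has
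\begin{equation}\label{est}
|K(t,x,y)|\le C|t|^{-\frac n{2m}}\big(1+|t|^{-\frac1{2m}}|x-y|\big)^{-\sigma},\qquad t\ne0,\ x,y\in\R^n .
\end{equation}
For $V=0$ this holds with $\sigma=\sigma_m:=\frac{n(m-1)}{2m-1}$, see \cite{Mi}. The case $\sigma=0$ is the dispersive estimate. When $2m<n<4m$, the dispersive estimate is known for scaling-critical Kato potentials under the usual spectral assumptions, by Beceanu--Goldberg \cite{BG} and Erdo\u gan--Goldberg--Green \cite{EGGc}. In this paper $n\ge4m$. The free resolvent kernel at energy $\lambda^{2m}$ then grows like $\lambda^s$, where
\[
s=\tfrac{n+1}2-2m>0,
\]
and the smoothness of $V$ matters.

For $m=1$, the results of Journ\'e--Soffer--Sogge \cite{JSS} and Yajima \cite{Ya} need more than $s=\frac{n-3}2$ derivatives, and Goldberg--Visan \cite{GV} showed that fewer than $s$ are not enough. Cardoso--Cuevas--Vodev treated $C^{s+}$ potentials for $n=4,5$ in \cite{CCV1}, and predicted in \cite{CCV2} that $s$ is the threshold in every dimension. Erdo\u gan--Green \cite{EG10} reached $C^s$ for $n=5,7$. For $m>1$, the dispersive estimate follows from the wave operator bounds of \cite{EG22,EG23}, which need more than $\frac n{n-1}s$ derivatives. The wave operators can be unbounded on $L^\infty$ with fewer than $s$ derivatives \cite{EGG}. Recent endpoint results for wave operators, such as \cite{CMY}, still use Yajima's smoothness condition at high energy.

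The closest work is that of Cheng--Huang--Huang--Zheng \cite{CHHZ}. For \emph{odd} $n>4m$ they proved \eqref{est} with $\sigma=\sigma_m$, with an extra factor $(1+|t|)^2$ if zero is an eigenvalue. They assume that $H$ has no positive eigenvalue and that
\begin{equation}\label{old}
V\in C^s,\qquad |V|\lesssim\br x^{-(n+2)-},\qquad |\partial^\beta V|\lesssim\br x^{-(\frac{3n+1}2-2m)-}\quad(|\beta|\le s).
\end{equation}
They leave open whether $C^s$ is optimal for $m>1$, and which regularity is sharp for the dispersive estimate.

We replace \eqref{old} by a scale-invariant condition. Fix a real radial $\varphi\in C_0^\infty(\{|\xi|<1\})$ equal to $1$ for $|\xi|\le\frac12$, and put $S_\mu=\varphi(D/\mu)$. Let $\cV$ be the space of real $V$ such that
\[
V\in L^{\frac n{2m},1},\qquad G_V:=\sup_{\mu\in2^{\mathbb Z}}\mu^s|V-S_\mu V|\in L^{p,1},\qquad p=\frac{2n}{n+1}.
\]
Both norms are invariant under translations and under the dyadic scalings $V\mapsto\Lambda^{-2m}V(\cdot/\Lambda)$. The space contains the following potentials.
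\begin{itemize}
\item[(a)] $V=|D|^{-s}f$ with $f\in L^{p,1}$, because $G_V$ is then dominated by the maximal function of $f$. This covers \eqref{old}, and every $V$ with $\br x^{\frac12+}V\in H^s$.
\item[(b)] $V\in C^s_{loc}$ with $\sum_{j\ge0}2^{2mj}\|V(2^j\cdot)\|_{C^s(1/2<|x|<2)}<\infty$. Indeed $G_v\lesssim\br x^{-n-s}$ for $v\in C^s$ supported in a fixed ball, and $V$ is an absolutely convergent sum of rescalings of such $v$. So decay like $\br x^{-2m-}$ suffices if each derivative gains one power of $\br x$.
\end{itemize}
Here $C^s$ is the H\"older space if $s$ is not an integer. We define $H$ as a form sum. We call zero \emph{regular} if $u+(-\Delta)^{-m}Vu=0$ has no nonzero solution in $L^{\frac{2n}{n-2m}}$. For $n>4m$ this just means that zero is not an eigenvalue (see Section \ref{szero}).

\begin{theorem}\label{main}
Let $m\ge1$, $n\ge4m$ and $V\in\cV$.
\begin{itemize}
\item[(i)] If zero is regular, then \eqref{est} holds with $\sigma=\sigma_m$.
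\item[(ii)] If $n>4m$ and zero is an eigenvalue, then \eqref{est} holds with $\sigma=\sigma_m$ and with $C$ replaced by $C(1+|t|)^2$.
\end{itemize}
\end{theorem}

Compared with \cite{CHHZ}, even dimensions are included, the decay is critical, the potential may be unbounded, and nothing is assumed about positive eigenvalues. Such eigenvalues can occur in the higher order case even for $V\in C_0^\infty$, see \cite{FSWY}. For $m=1$ the theorem confirms the prediction of \cite{CCV2}, endpoint included. To our knowledge it is the first dispersive estimate for a general scaling-critical class in any dimension $n\ge4m$. We do not treat a non-regular zero energy when $n=4m$.

The second theorem answers both questions on regularity left in \cite{CHHZ}.

\begin{theorem}\label{sharp}
Let $n\ge4m$, $\alpha\ge0$ and $0\le\sigma\le\sigma_m$. The estimate \eqref{est} holds for every real, compactly supported $V\in C^\alpha$ for which zero is regular if and only if
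\begin{equation}\label{thr}
\alpha\ge\frac n{2m}+\frac12-2m+\frac{2m-1}{2m}\,\sigma .
\end{equation}
\end{theorem}

For $\sigma=\sigma_m$, \eqref{thr} reads $\alpha\ge s$. For $\sigma=0$ it shows that the dispersive estimate needs no differentiability when $n\le4m^2-m$. For instance, it holds for $\Delta^2+V$ with continuous $V$ up to dimension $14$, although the wave operators may be unbounded on $L^\infty$ from dimension $8$ on.

\subsection{The difficulty in dimensions $n\ge4m$}
The $k$-th Born term carries an excess factor $\lambda^{ks}$. In \cite{EG10,CHHZ} it is removed by integrating by parts in all spatial variables, which creates interacting singularities along segments. We argue differently. At unit energy, a potential with frequencies at most $\mu$ changes the momentum by at most $\mu$. A Born term with such potentials therefore splits into beams of aperture $\sum\mu_i$. We cut a beam at one potential, bound the two halves by induction, and take absolute values. The narrowness of the beam gains a power of $\sum\mu_i$ that exceeds $s$. A good order of cuts turns this into a gain $\mu_i^a$, with $a>s$, for each factor, and the whole Born series can be summed.

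Several other ingredients come from earlier work. Kato-type bounds for Born series go back to Rodnianski--Schlag \cite{RS}, and Wiener algebras in the spectral parameter were used in \cite{BG,EGGc}. Lemma \ref{agmon} is a version of Agmon's theorem \cite{Ag}; compare \cite{IS}. Playing a smoothed potential against $L^2$ bounds, as in Section \ref{spos}, appears in \cite{CCV2}. The counterexample follows the strategy of \cite{GV,EGG}.

\subsection{Plan of the paper}
Fix $\phi\in C_0^\infty((\frac12,2))$ with $\sum_{\Lambda\in2^{\mathbb Z}}\phi(\lambda/\Lambda)=1$ for $\lambda>0$. Let $K_\Lambda$ be the kernel of $e^{-itH}\phi(H^{\frac1{2m}}/\Lambda)P_{ac}(H)$. These operators sum strongly to $e^{-itH}P_{ac}(H)$, so it suffices to prove two statements.

\begin{low}
For every $\Lambda_0$, the sum $\sum_{\Lambda\le\Lambda_0}|K_\Lambda|$ satisfies the bounds of Theorem \ref{main}.
\end{low}
\begin{high}
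For some $\Lambda_0$, the sum $\sum_{\Lambda>\Lambda_0}|K_\Lambda|$ satisfies \eqref{est} with $\sigma=\sigma_m$.
\end{high}

Section \ref{s2} collects the tools and states the multilinear estimate, Proposition \ref{key}. Sections \ref{s3} and \ref{s4} treat low and high energies. Section \ref{s5} proves Proposition \ref{key}, and Section \ref{s6} proves Theorem \ref{sharp}.

\subsection{Notations}
We write $\br x=1+|x|$, and $\|\cdot\|_{r,1}$ for the norm of $L^{r,1}$. Put
\[
\kappa=\tfrac{n-1}2,\qquad a=\tfrac{(n-1)^2}{2n},\qquad q=\tfrac{2n}{n-2m},\qquad q_0=\tfrac{2(n+1)}{n-1},
\]
\[
\gamma(x)=|x|^{2m-n}+|x|^{-\kappa},\qquad \ell_L(x)=\min\{1,\br x/L\}^{n-1},\qquad \varrho(r)=\min\{r,1/r\}^\kappa .
\]
Note that $n-2m=\kappa+s$, $p'=n/\kappa$ and $a-s>\frac12$. Let $\Delta_1=I-S_{1/2}$, and $\Delta_\mu=S_\mu-S_{\mu/2}$ for dyadic $\mu<1$. Potentials $W$ and majorants $g$ are rescaled by
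\[
W^\Lambda=\Lambda^{-2m}W(\cdot/\Lambda),\qquad g^{(\Lambda)}=\Lambda^{-\frac{n+1}2}g(\cdot/\Lambda).
\]
Thus $G_{V^\Lambda}=G_V^{(\Lambda)}$ and $\|g^{(\Lambda)}\|_{p,1}=\|g\|_{p,1}$. Finally $R_W(z)=((-\Delta)^m+W-z)^{-1}$ and $R_W^\pm(E)=R_W(E\pm i0)$.

\section{Preliminaries}\label{s2}

\subsection{The resolvents}\label{s21}
We use the standard kernel bounds (cf.\ \cite{EG22,FSWY})
\begin{equation}\label{free}
\big|\partial_\lambda^j\big(e^{-i\lambda|x|}R_0^+(\lambda^{2m})(x)\big)\big|\lesssim_j\gamma(x),\qquad |R_0(-\Lambda^{2m})(x)|\lesssim|x|^{2m-n}e^{-2c\Lambda|x|},
\end{equation}
for $\frac14\le\lambda\le4$ and $\Lambda\ge0$. Since $\gamma$ is decreasing and doubling,
\begin{equation}\label{3G}
\gamma(x-z)\gamma(z-y)\lesssim\gamma(x-y)\big(\gamma(x-z)+\gamma(z-y)\big),
\end{equation}
and the same holds for $|x|^{2m-n}$. By H\"older's inequality in Lorentz spaces,
\[
\|W\|_{\mathcal K}:=\sup_x\int\gamma(x-z)|W(z)|\,dz\lesssim\|W\|_{p,1}+\|W\|_{\frac n{2m},1}.
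\]

Let $\cX=L^{q'}+L^{q_0'}$, so that $\cX^*=L^q\cap L^{q_0}$, and let $\cY=L^{\frac n{2m},1}+L^{\frac{n+1}2}$. Multiplication by $W\in\cY$ maps $\cX^*$ to $\cX$. By Kenig--Ruiz--Sogge \cite{KRS}, $(-\Delta-z)^{-1}:L^{q_0'}\to L^{q_0}$ is uniformly bounded for $|z|\sim1$. Near its zeros, $|\xi|^{2m}-z$ is a smooth nonvanishing multiple of $|\xi|^2-z^{1/m}$. So, by the inequalities of Bernstein and Sobolev, $R_0(z):\cX\to\cX^*$ is uniformly bounded for $|z|\sim1$, up to the cut $(0,\infty)$.

For $W\in\cY$, the operator $WR_0(z)$ is compact on $\cX$ and norm continuous up to the cut. To see this, approximate $W$ by test functions, and note that the kernel of $R_0(z)$ depends continuously on $z$ in $L^1+\cX^*$. Hence, if $I+WR_0^+(E)$ is injective on $\cX$, the boundary values $R_W^\pm$ exist near $E$ and Stone's formula holds there.

\begin{lemma}\label{small}
There is $\varepsilon_0>0$ with the following property. If $W$ is real and $\|W\|_\cY\le\varepsilon_0$, then the Born series of $R_W(z)$ converges as an operator $\cX\to\cX^*$ for $4^{-2m}\le|z|\le4^{2m}$, up to the cut, and
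\[
|R_W(-1)(x,y)|\lesssim|x-y|^{2m-n}e^{-c|x-y|},\qquad|R_W(-1)^n(x,y)|\lesssim e^{-\frac c2|x-y|}.
\]
If $\|W\|_{\frac n{2m},1}\le\varepsilon_0$, then $|R_W(-\Lambda^{2m})(x,y)|\lesssim|x-y|^{2m-n}e^{-c\Lambda|x-y|}$ for all $\Lambda\ge0$, where $R_W(0)$ is defined by its Born series.
\end{lemma}
\begin{proof}
The first claim follows from the above. For the kernel of $R_W(-1)$, sum the Born series using \eqref{free}, \eqref{3G} and
\[
\int|W(z)|e^{-c|x-z|}\big(|x-z|^{2m-n}+|z-y|^{2m-n}\big)dz\lesssim\|W\|_\cY .
\]
The bound for the $n$-th power follows by convolution. The last claim is proved in the same way, dropping the exponential in this integral.
\end{proof}

The next lemma is proved in the appendix.
\begin{lemma}\label{agmon}
Let $V\in L^{\frac n{2m},1}$ be real and $E>0$. The space $\mathcal N_E=\{u\in\cX^*:u=-R_0^+(E)Vu\}$ is finite dimensional. Every $u\in\mathcal N_E$ satisfies $Hu=Eu$, $u=-R_0^-(E)Vu$, and $|u(x)|\lesssim_N\br x^{-N}$ for all $N$.
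\end{lemma}

\subsection{Wiener norms in the spectral parameter}
For $f(\lambda)=\sum_{\rho\in\mathbb Z}\hat f(\rho)e^{i\rho\lambda}$ and $L\ge1$ put
\[
[f]_L=\sum_\rho\ell_L(\rho)|\hat f(\rho)|,\qquad\|f\|_{A_L}=\sum_\rho(1+|\rho|/L)^{n-1}|\hat f(\rho)| .
\]
The norms $[\,\cdot\,]_1$ and $\|\cdot\|_{A_L}$ are submultiplicative, and directly from the definitions
\begin{gather}
L^{1-n}[f]_1\le[f]_L\le[f]_1,\qquad[f]_L\le\ell_L(r)\|f\|_{A_{\br r}},\label{w1}\\
[f_1\cdots f_k]_L\le k^{n-1}\sum_j[f_j]_L\prod_{i\ne j}[f_i]_1.\label{leib}
\end{gather}
We regard functions supported in $[\frac18,6]$ as $2\pi$-periodic. For such a function $b$,
\begin{equation}\label{w2}
\|e^{i\lambda r}b\|_{A_L}\lesssim(1+|r|/L)^{n-1}\|b\|_{C^{n+1}},\qquad r\in\R .
\end{equation}
Fix $\chi\in C_0^\infty((\frac14,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac12,2]$, and put $\cR=\chi(\lambda)R_0^+(\lambda^{2m})$.

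For $0\le g\in L^{p,1}$ define
\[
\Phi_L(g,y)=\int\frac{g(z)\,dz}{(L+|z-y|)^{n-1}},\qquad e_g(r,y)=r^\kappa\Phi_r(g,y)\sim\int\frac{g(z)}{|z-y|^\kappa}\,\varrho\Big(\frac{|z-y|}r\Big)dz .
\]
Then $e_g\lesssim\|g\|_{p,1}$ and $L^\kappa\Phi_L(g^{(\Lambda)},\Lambda y)=e_g(L/\Lambda,y)$. For a kernel $T(x,y)$ whose values are periodic functions of $\lambda$, set
\[
\|T\|_0=\sup_{x\ne y}\frac{[T(x,y)]_1}{\gamma(x-y)},\qquad
\|T\|_g=\|T\|_0+\sup_{L\ge1,\,x\ne y}\frac{[T(x,y)]_L}{(\gamma\ell_L)(x-y)+\Phi_L(g,y)} .
\]
By \eqref{w1},
\begin{equation}\label{w3}
\|T\|_g\lesssim\sup_{x\ne y}\gamma(x-y)^{-1}\|T(x,y)\|_{A_{\br{x-y}}}.
\end{equation}
In particular $\|\cR\|_g\lesssim1$, by \eqref{free} and \eqref{w2}. For a potential $W$ put
\[
N_g(W)=\|W\|_{p,1}+\|W\|_{\frac n{2m},1}+\|W/g\|_\infty\qquad(0/0=0).
\]

\begin{lemma}\label{comp}
With constants independent of $g$, we have $\|TWT'\|_0\lesssim\|W\|_{\mathcal K}\|T\|_0\|T'\|_0$ and
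\[
\|TWT'\|_g\lesssim N_g(W)\big(\|T\|_0\|T'\|_g+\|T\|_g\|T'\|_0\big).
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{3G}. If $|x-y|\ge L$ then $\ell_L(x-y)=1$, and otherwise $\Phi_L(g,x)\sim\Phi_L(g,y)$. So replacing $\Phi_L(g,y)$ by $\Phi_L(g,x)$ in $\|\cdot\|_g$ gives an equivalent norm. By \eqref{leib} and this symmetry, it suffices to integrate against $|W(z)|\,dz$ the inequality
\[
\gamma(x-z)(\gamma\ell_L)(z-y)\lesssim(\gamma\ell_L)(x-y)\big(\gamma(x-z)+\gamma(z-y)\big)+(L+|z-y|)^{1-n}.
\]
If $|z-y|\le2\br{x-y}$, this follows from \eqref{3G}. Otherwise $|z-x|\sim|z-y|\gtrsim1$, and the left side is comparable to the last term.
\end{proof}

\subsection{The Born series}
The following estimate is the core of the paper. It is proved in Section \ref{s5}.

\begin{proposition}\label{key}
Let $0<\mu_1,\dots,\mu_k\le1$. Assume that $\widehat W_i$ is supported in $\{|\xi|\le\mu_i\}$ whenever $\mu_i<1$. Then, with $C=C(n,m)$,
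\[
\|\cR W_1\cR\cdots W_k\cR\|_g\le C^{k+1}\prod_{i=1}^k\mu_i^aN_g(W_i).
\]
\end{proposition}

Suppose that $W=\sum_{\mu\le1}W_\mu$ in $\cY$, where $\mu$ is dyadic and $\widehat W_\mu$ is supported in $\{|\xi|\le\mu\}$ for $\mu<1$. If $\|W\|_\cY$ and $\sum\mu^aN_g(W_\mu)$ are small enough, then Proposition \ref{key} gives
\begin{equation}\label{born}
\|\cR_W\|_g\lesssim1,\qquad\cR_W:=\sum_{k\ge0}(-1)^k\cR(W\cR)^k .
\end{equation}
By Lemma \ref{small}, $\cR_W$ is uniformly bounded from $\cX$ to $\cX^*$, and $\cR_W=R_W^+(\lambda^{2m})$ on $[\frac12,2]$. Note that $W=\sum\Delta_\mu W$ in $\cY$ for $W\in L^{\frac n{2m},1}$, because of Bernstein's inequality
\begin{equation}\label{bern}
\|S_\mu W\|_{\frac{n+1}2}\lesssim\mu^{2m-\frac{2n}{n+1}}\|W\|_{\frac n{2m}}.
\end{equation}

\begin{lemma}\label{dens}
Let $W$ be real with $\|W^\Lambda\|_\cY\le\varepsilon_0$. Assume that $R^+_{W^\Lambda}(\lambda^{2m})$ agrees on $[\frac12,2]$ with a kernel $T$ such that $\|T\|_{g^{(\Lambda)}}\lesssim1$. Then $(R_W^+-R_W^-)((\Lambda\lambda)^{2m})$ agrees on $[\frac12,2]$ with a kernel $\cE$ such that
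\begin{equation}\label{E}
\begin{split}
[\cE(x,y)]_1&\lesssim\Lambda^{n-2m}\br{\Lambda(x-y)}^{-\kappa},\\
[\cE(x,y)]_L&\lesssim\Lambda^{n-2m}L^{-\kappa}\big(\varrho(\br{\Lambda(x-y)}/L)+e_g(L/\Lambda,y)\big).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
By scaling let $\Lambda=1$. The kernel of $R_W^-$ is the complex conjugate of that of $R_W^+$. By the resolvent identity we may therefore take
\[
\cE=\chi(\lambda)(1+\lambda^{2m})^nR_W(-1)^n(T-\overline T).
\]
Apply Lemma \ref{small}. Convolution with $e^{-c|x|/2}$ turns $\gamma\ell_L$ into a function bounded by a multiple of $\br x^{-\kappa}\ell_L(x)=L^{-\kappa}\varrho(\br x/L)$. The smooth factor in $\lambda$ is harmless by \eqref{w1} and \eqref{leib}.
\end{proof}

\subsection{An oscillatory integral estimate}
Stone's formula reads
\[
K_\Lambda(t,x,y)=\frac m{\pi i}\Lambda^{2m}\int e^{-it\Lambda^{2m}\lambda^{2m}}\lambda^{2m-1}\phi(\lambda)\cE_\Lambda(\lambda,x,y)\,d\lambda .
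\]
Here $\cE_\Lambda$ is any periodic kernel equal on $[\frac12,2]$ to $2\pi i$ times the absolutely continuous spectral density of $H$ at $(\Lambda\lambda)^{2m}$. Given $t,x,y$, put
\[
d=|x-y|,\qquad\tilde d=|t|^{-\frac1{2m}}d,\qquad L_\Lambda=1+|t|\Lambda^{2m},\qquad\Lambda_*=|t|^{-\frac1{2m}}\br{\tilde d}^{\frac1{2m-1}}.
\]
We call a sequence $\epsilon_\Lambda\ge0$ \emph{summable} if $\sum_{\Lambda\ge\Lambda_*}\epsilon_\Lambda\lesssim1$ uniformly in $t,x,y$. For $\Lambda\ge\Lambda_*$ we have $L_\Lambda\sim|t|\Lambda^{2m}\ge\br{\Lambda d}$. Comparison with geometric series shows that, for $\delta>0$ and uniformly in $w\in\R^n$, the sequences
\begin{equation}\label{summ}
L_\Lambda^{-\delta},\qquad\Lambda^\delta\mathbf 1_{\Lambda\le\Lambda_0},\qquad\varrho(\br{\Lambda w}/L_\Lambda),\qquad e_g(L_\Lambda/\Lambda,w)
\end{equation}
are summable.

\begin{lemma}\label{osc}
Let $\frac n{2m}-\frac12\le\kappa'\le\kappa$. Suppose that, for all $\Lambda$ in a set of dyadic numbers, and with $\epsilon_\Lambda$ summable,
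\[
[\cE_\Lambda(x,y)]_{L_\Lambda}\lesssim\Lambda^{n-2m}\min\big\{\br{\Lambda d}^{-\kappa'},\,L_\Lambda^{-\kappa'}\epsilon_\Lambda\big\}.
\]
Then the sum of $|K_\Lambda|$ over this set satisfies \eqref{est} with $\sigma=\frac{2m\kappa'+m-n}{2m-1}$. This equals $\sigma_m$ if $\kappa'=\kappa$.
\end{lemma}
\begin{proof}
Let $L=L_\Lambda$. The integral $\int e^{-it\Lambda^{2m}\lambda^{2m}+i\rho\lambda}\lambda^{2m-1}\phi\,d\lambda$ is $O(L^{-1/2})$ by van der Corput's lemma, and it is $O(L^{-n})$ if $|\rho|\ll L$. Hence
\begin{equation}\label{vdc}
|K_\Lambda|\lesssim\Lambda^{2m}L^{-\frac12}[\cE_\Lambda]_L .
\end{equation}
Put $u=|t|^{\frac1{2m}}\Lambda$ and $u_*=\br{\tilde d}^{\frac1{2m-1}}$. Then $|t|^{\frac n{2m}}|K_\Lambda|$ is bounded by a multiple of
\[
u^{n-\kappa'}\br{\tilde d}^{-\kappa'}\quad(u\le1),\qquad u^{n-m-\kappa'}\br{\tilde d}^{-\kappa'}\quad(1\le u\le u_*),\qquad u^{n-m-2m\kappa'}\epsilon_\Lambda\quad(u\ge u_*).
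\]
The first two powers of $u$ are positive and the third is nonpositive. So the sum is $O(u_*^{n-m-2m\kappa'})$.
\end{proof}

\section{The proof of Theorem \ref{main} (low energy part)}\label{s3}

In this section $\Lambda\le\Lambda_0$, and constants may depend on $\Lambda_0$ and $V$.

\subsection{Reduction to a localized perturbation}
Given $\varepsilon>0$, we can write $V=V_0+V_1$ with real $V_0\in C_0^\infty$ and
\[
\|V_1\|_{\frac n{2m},1}+\sup_{\mu\le\Lambda_0}\mu^s\|V_1-S_\mu V_1\|_{p,1}\le\varepsilon .
\]
Indeed, $\mu^s\|V-S_\mu V\|_{p,1}\to0$ as $\mu\to0$, by dominated convergence. Since $(I-S_\mu)S_\delta=0$ for $\mu\ge2\delta$, the left side is small for $S_\delta V$ in place of $V_1$ when $\delta$ is small. It remains to approximate $V-S_\delta V$ in $L^{p,1}\cap L^{\frac n{2m},1}$.

Take $g=\varepsilon^{-1}G_{V_1}$. Then $N_{g^{(\Lambda)}}(\Delta_\mu V_1^\Lambda)\lesssim\varepsilon\mu^{-s}$, with a constant depending only on $n$ and $m$. As $a>s$, we can fix $\varepsilon$ so that \eqref{born} and Lemmas \ref{small} and \ref{dens} apply to $V_1^\Lambda$ for all $\Lambda\le\Lambda_0$. Write $R_1=R_{V_1}$, and let $\cE^1$ be the kernel of Lemma \ref{dens} for $V_1$. Undoing the scaling in \eqref{born}, we see that $R_1^+((\Lambda\lambda)^{2m})$ agrees on $[\frac12,2]$ with a kernel $\cR_1$ such that
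\begin{equation}\label{R1}
[\cR_1(z,y)]_1\lesssim\gamma(z-y),\qquad[\cR_1(z,y)]_L\lesssim L^{1-n}|z-y|^{2m-n}+\Lambda^{n-2m}L^{-\kappa}.
\end{equation}
For the second bound, treat $\Lambda|z-y|\le1$ and $\Lambda|z-y|\ge1$ separately. From now on we use only that $V_0$ is bounded and compactly supported.

Let $\cZ=L^1(\br z^ndz)$. We define $[f]_L$ for $\cZ$-valued functions using the norm of $\cZ$. For operator-valued functions we put $[T]_L=\sup_{\|f\|_\cZ\le1}[Tf]_L$. Then \eqref{w1} and \eqref{leib} remain valid. Below, $W$ is either $V_0$ or $V_0+P$, where $P$ is the orthogonal projection onto some $\mathcal N_E$. With $\eta=L^{-\kappa}+\Lambda^{1/2}$, \eqref{R1} and Lemma \ref{agmon} give
\begin{equation}\label{WR}
[W\cR_1\delta_y]_1\lesssim\br y^{-\kappa},\qquad[W\cR_1\delta_y]_L\lesssim L^{-\kappa}\eta,\qquad[W\cR_1]_L\lesssim L^{-\kappa}.
\end{equation}

For fixed $E\ge0$, the kernel of $WR_1^+(E)$ is bounded by $C_N\br z^{-N}\gamma(z-y)$ for all $N$. So this operator is weakly compact on $\cZ$, and its square is compact by the Dunford--Pettis theorem. Therefore $I+WR_1^+(E)$ is Fredholm of index zero on $\cZ$. Iterating the kernel bound shows that its null vectors are bounded and rapidly decreasing.

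If $E>0$ and $I+WR_1^+(E)$ is invertible on $\cZ$, then it is injective on $\cX$, since $W\cX^*\subset\cZ$. As in Section \ref{s21}, the resolvent $R=R_1(I+WR_1)^{-1}$ of $(-\Delta)^m+V_1+W$ then has boundary values near $E$, and
\begin{equation}\label{prod}
R^+-R^-=\big((I+WR_1^+)^{-1}\big)^*(R_1^+-R_1^-)(I+WR_1^+)^{-1}.
\end{equation}
We next show that, locally in $\lambda\in[\frac12,2]$, the operator $(I+W\cR_1)^{-1}$ agrees with a periodic operator $B$ such that
\begin{equation}\label{B}
[B]_1\lesssim\beta,\qquad[B]_L\lesssim\beta L^{-\kappa}\eta .
\end{equation}
Here $\beta=1$ in case (i) of Theorem \ref{main}, and $\beta=\Lambda^{-2m}$ in case (ii).

\subsection{Energies near zero}\label{szero}
Take $W=V_0$. Put $Q_\Lambda=R_1(-\Lambda^{2m})$ for $\Lambda\ge0$, and $A_0=I+V_0Q_0$. The maps $u\mapsto-V_0u$ and $f\mapsto Q_0f$ identify the $L^q$ solutions of $u+(-\Delta)^{-m}Vu=0$ with $\ker A_0$. These solutions are $O(\br x^{2m-n})$ by Lemma \ref{small}, so they are eigenfunctions if $n>4m$. Conversely, an eigenfunction lies in $H^m\subset L^q$ and is such a solution.

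Let $E=(\Lambda\lambda)^{2m}$ and $\zeta=E+\Lambda^{2m}$. The resolvent identity gives
\begin{align*}
R_1^+(E)-Q_0&=-\Lambda^{2m}Q_0Q_\Lambda+\zeta Q_\Lambda R_1^+(E),\\
R_1^+(E)-Q_0-EQ_0^2&=\Lambda^{4m}Q_0^2Q_\Lambda-\zeta\Lambda^{2m}(Q_0^2Q_\Lambda+Q_0Q_\Lambda^2)+\zeta^2Q_\Lambda^2R_1^+(E).
\end{align*}
The second line is used only when $n>4m$, so that $|Q_0^2(z,y)|\lesssim|z-y|^{4m-n}$. Denote the right sides by $T_1$ and $T_2$, after replacing $R_1^+$ by $\cR_1$ and multiplying by $\chi$. By Lemma \ref{small} and \eqref{R1}, each convolution with $Q_\Lambda$ improves the local singularity by at least half a power. Hence
\[
[T_j(z,y)]_L\lesssim L^{-\kappa}\Lambda^{n-2m}\big((\Lambda|z-y|)^{2mj-n+\frac12}+1\big),\qquad j=1,2 .
\]
It follows that $[V_0T_j]_L\lesssim\Lambda^{2m(j-1)+\frac12}L^{-\kappa}$.

In case (i), $A_0$ is invertible. For small $\Lambda$, the Neumann series for $B=(A_0+V_0T_1)^{-1}$ and \eqref{leib} give \eqref{B}.

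In case (ii), let $P_0$ be a projection of $\cZ$ onto $\ker A_0$, and put $A_1=A_0+V_0Q_0^2P_0$. This operator has index zero. Suppose that $A_1f=0$, and let $u=Q_0P_0f$, so that $V_0u=-P_0f$. By the symmetry of $Q_0$,
\[
\br{A_0f,u}=0,\qquad\br{V_0Q_0^2P_0f,u}=-\|u\|_2^2 .
\]
Thus $u=0$, $P_0f=0$ and $A_0f=0$, which gives $f=0$. So $A_1$ is invertible. On $[\frac12,2]$ we have
\[
(I+V_0\cR_1)(I-P_0+\chi E^{-1}P_0)=A_1+T_3,
\]
where $T_3=\chi EV_0Q_0^2(I-P_0)+V_0T_2(I-P_0+\chi E^{-1}P_0)$ satisfies $[T_3]_L\lesssim\Lambda^{1/2}L^{-\kappa}$. For small $\Lambda$, the operator $B=(I-P_0+\chi E^{-1}P_0)(A_1+T_3)^{-1}$ therefore satisfies \eqref{B}.

\subsection{Intermediate energies and embedded eigenvalues}
Finitely many $\Lambda$ remain, and for them $\eta\sim1$. Fix one, fix $\lambda_*\in[\frac12,2]$, and put $E=(\Lambda\lambda_*)^{2m}$. Let $P$ be the orthogonal projection onto $\mathcal N_E$ and take $W=V_0+P$. Since $\mathcal N_E$ consists of eigenfunctions, $H+P$ and $H$ have the same absolutely continuous part.

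The operator $I+WR_1^+(E)$ is invertible on $\cZ$. Indeed, if $f$ is a null vector, then $u=R_1^+(E)f\in\cX^*$ solves $u=-R_0^+(E)(V+P)u$. For $\psi\in\mathcal N_E$, Lemma \ref{agmon} gives
\[
\br{(V+P)u,\psi}=-\br{(V+P)u,R_0^-(E)V\psi}=\br{u,V\psi}.
\]
So $Pu=0$. Then $u\in\mathcal N_E$, hence $u=Pu=0$ and $f=-Wu=0$.

Let $T=W\cR_1$ and $\vartheta_\delta(\lambda)=\vartheta((\lambda-\lambda_*)/\delta)$, where $\vartheta\in C_0^\infty(\R)$ equals $1$ near $0$. We have $[\vartheta_\delta(e^{i\rho\lambda}-e^{i\rho\lambda_*})]_1\lesssim\delta|\rho|$. Since $\kappa>1$, \eqref{WR} gives
\[
[\vartheta_\delta(T-T(\lambda_*))]_1\lesssim\delta\sum_{j\ge0}2^j[T]_{2^j}\lesssim\delta .
\]
For small $\delta$, the Neumann series for $B=(I+T(\lambda_*)+\vartheta_\delta(T-T(\lambda_*)))^{-1}$ and \eqref{leib} give \eqref{B} near $\lambda_*$. Finitely many such neighborhoods cover $[\frac12,2]$, and we patch the resulting spectral densities with a smooth partition of unity.

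\subsection{Estimate for $K_\Lambda$}
Put $f_y=BW\cR_1\delta_y$. By \eqref{WR} and \eqref{B}, $[f_y]_1\lesssim\beta\br y^{-\kappa}$ and $[f_y]_L\lesssim\beta L^{-\kappa}\eta$. By \eqref{prod} we may take $\cE_\Lambda=\cE^1-\cE'+\cE''$, where
\[
\cE'=\int\cE^1(x,z)f_y(z)\,dz+\int\overline{f_x(z)}\cE^1(z,y)\,dz,\qquad\cE''=\iint\overline{f_x(z)}\cE^1(z,z')f_y(z')\,dz\,dz'.
\]
Translating one variable by $z$ changes the right sides of \eqref{E} by a factor $O(\br z^{n-1})$, and this is absorbed by the weight in $\cZ$. Therefore
\begin{gather*}
[\cE']_1\lesssim\beta\Lambda^{n-2m}\br{\Lambda d}^{-\kappa},\qquad[\cE'']_1\lesssim\beta^2\Lambda^{n-2m}\br x^{-\kappa}\br y^{-\kappa}\le\beta^2\Lambda^{n-2m}\br d^{-\kappa},\\
[\cE_\Lambda]_L\lesssim\beta^2\Lambda^{n-2m}L^{-\kappa}\Big(\eta+\sum_{w\in\{0,x,y,x-y\}}\big(\varrho(\br{\Lambda w}/L)+e_g(L/\Lambda,w)\big)\Big).
\end{gather*}
For $L=L_\Lambda$ the last factor is summable by \eqref{summ}. Lemma \ref{osc} now proves case (i).

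In case (ii), we have $\beta\le|t|$ when $\Lambda\ge|t|^{-\frac1{2m}}$. So these $\Lambda$ contribute at most a multiple of $\br t^2$ times the bound of case (i). For $\Lambda\le\min\{\Lambda_0,|t|^{-\frac1{2m}}\}$, \eqref{vdc} gives
\[
|K_\Lambda|\lesssim\Lambda^{n-2m}\br{\Lambda d}^{-\kappa}+\Lambda^{n-4m}\br d^{-\kappa}.
\]
Since $n-2m>\kappa$ and $n>4m$, the sum of these terms is at most a multiple of
\[
|t|^{1-\frac n{2m}}\br{\tilde d}^{-\kappa}+\br t^{2-\frac n{2m}}\br d^{-\kappa}\lesssim\br t^2|t|^{-\frac n{2m}}\br{\tilde d}^{-\kappa}.
\]
As $\kappa\ge\sigma_m$, the low energy part is proved.

\section{The proof of Theorem \ref{main} (high energy part)}\label{s4}

Let $g=G_V^{(\Lambda)}$. Then $|\Delta_\mu V^\Lambda|\lesssim\mu^{-s}g$, so $N_g(\Delta_\mu V^\Lambda)\lesssim\mu^{-s}$ uniformly in $\Lambda$. For dyadic $\mu_0<1$ write
\[
V^\Lambda=V^\sharp+V^\flat,\qquad V^\sharp=S_{\mu_0}V^\Lambda=\sum_{\mu\le\mu_0}\Delta_\mu V^\Lambda .
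\]
By \eqref{bern} and $a>s$, we can fix $\mu_0$ so small that $\|V^\sharp\|_\cY\le\varepsilon_0/2$ and \eqref{born} applies to $V^\sharp$ for all $\Lambda$. Put $\cR^\sharp=\cR_{V^\sharp}$. The rough part satisfies
\[
|V^\flat|\le\mu_0^{-s}g,\qquad\|V^\flat\|_{\frac n{2m},1}=\|V-S_{\mu_0\Lambda}V\|_{\frac n{2m},1}\to0\quad(\Lambda\to\infty).
\]
So for large $\Lambda$ we have $\|V^\Lambda\|_\cY\le\varepsilon_0$, and on $[\frac12,2]$
\[
R_{V^\Lambda}^+(\lambda^{2m})=\sum_{k\ge0}(-1)^kT_k,\qquad T_k=\cR^\sharp(V^\flat\cR^\sharp)^k .
\]
By Lemma \ref{comp}, $\|T_k\|_g\le C^{k+1}$. The quantity $N_g(V^\flat)$ need not be small, so we need one more step.

\begin{lemma}
$\|T_4\|_0\to0$ as $\Lambda\to\infty$.
\end{lemma}
\begin{proof}
Given $\varepsilon>0$, choose $M$ so that $\Omega=\{|x|\le M,\ G_V(x)\le M\}$ satisfies $\|G_V\mathbf 1_{\Omega^c}\|_{p,1}\le\varepsilon$. Put $W=V^\flat\mathbf 1_{\Lambda\Omega}$. Then
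\[
\|V^\flat-W\|_{\mathcal K}\lesssim\varepsilon+o(1),\qquad|W|\lesssim_M\Lambda^{-\frac{n+1}2}\mathbf 1_{|x|\le M\Lambda}.
\]
Let $\cR'(x,y)=\cR^\sharp(x,y)\mathbf 1_{|x-y|\ge1}$ and $T=\cR'W\cR^\sharp W\cR'$. By \eqref{3G}, removing the near-diagonal part of a factor next to $W$ causes an error $O(\|W\|_\infty)$ in $\|\cdot\|_0$. Hence
\[
\|T_4-\cR^\sharp WTW\cR^\sharp\|_0\lesssim\varepsilon+o(1).
\]
By Lemma \ref{comp} it remains to show that $[T(x,y)]_1=o(1)\gamma(x-y)$ uniformly for $|x|,|y|\le M\Lambda$. For such points $\gamma(x-y)\gtrsim_M\Lambda^{-\kappa}$. Since $\cR^\sharp:L^{q_0'}\to L^{q_0}$ is bounded,
\[
\sup_\lambda|T(x,y)|\lesssim\|W\br{\cdot-x}^{-\kappa}\|_{q_0'}\|W\br{\cdot-y}^{-\kappa}\|_{q_0'}\lesssim_M\Lambda^{-\frac{2n}{q_0}}.
\]
Parseval's identity gives $[f]_1\lesssim L^{1/2}\sup|f|+[f]_L$. Take $L=\Lambda^{3/2}$ and use $\|T\|_g\lesssim1$:
\[
[T(x,y)]_1\lesssim_M\Lambda^{\frac34-\frac{2n}{q_0}}+\Lambda^{-\kappa}\gamma(x-y)+\Lambda^{-\frac32\kappa}.
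\]
This suffices, because $\frac{2n}{q_0}-\kappa=\frac{(n-1)^2}{2(n+1)}\ge\frac9{10}$.
\end{proof}

Since $T_{k+5}=T_4V^\flat T_k$, Lemma \ref{comp} now gives, for large $\Lambda$,
\[
\|T_{k+5}\|_0\le\tfrac12\|T_k\|_0,\qquad\|T_{k+5}\|_g\le\tfrac12\|T_k\|_g+C\|T_k\|_0 .
\]
Thus $\sum_k\|T_k\|_g\lesssim1$ uniformly in $\Lambda$. Lemma \ref{dens}, \eqref{summ} and Lemma \ref{osc} finish the proof.

\section{The multilinear estimate}\label{s5}

This section proves Proposition \ref{key}. For an interval $I\subset\{1,\dots,k\}$ put $\mu_I=\sum_{i\in I}\mu_i$. For $j\in I$, let $I_j^-$ and $I_j^+$ be the parts of $I$ to the left and to the right of $j$.

\subsection{A combinatorial lemma}
\begin{lemma}\label{tree}
Let $c_i,M(I)\ge0$ and $M(\emptyset)\le C_0$. Suppose that each nonempty $I$ satisfies either $M(I)\le C_0^{2|I|+1}\prod_{i\in I}c_i\mu_i^a$, or
\[
M(I)\le C_0c_j\mu_I^aM(I_j^-)M(I_j^+)\quad\text{for every }j\in I .
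\]
Then $M(I)\le C_0^{2|I|+1}4^{a|I|}\prod_{i\in I}c_i\mu_i^a$ for all $I$.
\end{lemma}
\begin{proof}
Let $b_l\le4^l$ be the Catalan numbers. We prove by induction the bound with $b_{|I|}^a$ in place of $4^{a|I|}$. Only the second alternative needs an argument. Since
\[
\sum_{j\in I}\frac{\mu_j}{\mu_I}=1=\sum_{j\in I}\frac{b_{|I_j^-|}b_{|I_j^+|}}{b_{|I|}},
\]
some $j$ satisfies $\mu_Ib_{|I_j^-|}b_{|I_j^+|}\le\mu_jb_{|I|}$. Use the hypothesis with this $j$.
\end{proof}

\subsection{Propagation in one direction}
Write $x=(x_1,x')\in\R\times\R^{n-1}$. Fix $\psi\in C_0^\infty(\R^{n-1})$ supported in $B(0,\frac12)$ and equal to $1$ on $B(0,\frac14)$. Extend $h(\xi)=\sqrt{1-|\xi|^2}$ from $B(0,\frac12)$ to a smooth, uniformly concave function whose derivatives of order at least two are bounded. The map $v=-\nabla h$ is bi-Lipschitz. Let $\cU$ be convolution on $\R^n$ with
\[
\cU(x)=\mathbf 1_{x_1>0}\,\chi(\lambda)\Big(\frac\lambda{2\pi}\Big)^{n-1}\int e^{i\lambda(x'\cdot\xi+x_1h(\xi))}\psi(\xi)\,d\xi .
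\]

\begin{lemma}\label{oneway}
If $\sum\mu_i\le1$ and each $\widehat W_i$ is supported in $\{|\xi|\le\mu_i\}$, then
\[
\|(\cU W_1\cU\cdots W_k\cU)(x,y)\|_{A_{\br{x-y}}}\le C^{k+1}\br{x-y}^{-\kappa}\prod_i\mu_i^a\|W_i\|_{p,1}.
\]
\end{lemma}

\begin{proof}
Fix a large integer $N_0=N_0(n)$. For $0<\theta\le1$ and $|\omega|\le\frac12$, a \emph{$(\theta,\omega)$-bump} is a smooth function $b$ on $\R^{n-1}$, supported in $B(\omega,10\theta)$, with $|\partial^\beta b|\le\theta^{-|\beta|}$ for $|\beta|\le N_0$. For $x_1\ge0$ put
\[
\Psi_{\theta,\omega}(x)=\theta^{n-1}\frac{(1+\tau)^{n-\kappa}}{(1+\tau+|\zeta|)^n},\qquad\tau=\theta^2x_1,\quad\zeta=\theta(x'-x_1v(\omega)).
\]
Let $\cU_I$ be the product $\cU W_i\cU\cdots W_{i'}\cU$ over $I=\{i,\dots,i'\}$, with $\cU_\emptyset=\cU$. Fix $L\ge1$. Let $M(I)$ be the least constant such that
\begin{equation}\label{ind}
\|(\cU_Ib(D'/\lambda))(x,y)\|_{A_L}\le M(I)\Psi_{\theta,\omega}(x-y)
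\end{equation}
whenever $0<x_1-y_1\le L$, $\max\{\mu_I,L^{-1/2}\}\le\theta\le1$, and $b$ is a $(\theta,\omega)$-bump. The kernel vanishes for $x_1\le y_1$. We check the hypotheses of Lemma \ref{tree} with $c_i=\|W_i\|_{p,1}$ and with $C_0$ independent of $L$. The lemma then follows by taking $L=\br{x-y}$, $\theta=1$, $\omega=0$ and $b$ constant on $B(0,\frac12)$, because $\Psi_{1,0}(x)\le\br x^{-\kappa}$.

\emph{Step 1: the empty interval.} Substitute $\xi=\omega+\theta\xi_0$. Up to a smooth cutoff in $\lambda$, the kernel of $\cU b(D'/\lambda)$ is
\[
\theta^{n-1}e^{i\lambda r_0}\int e^{i\lambda(\zeta\cdot\xi_0+\tau h_\theta(\xi_0))}(\psi b)(\omega+\theta\xi_0)\,d\xi_0 .
\]
Here $r_0=x'\cdot\omega+x_1h(\omega)=O(L\br\zeta)$. The functions
\[
h_\theta(\xi_0)=\theta^{-2}\big(h(\omega+\theta\xi_0)-h(\omega)-\theta\nabla h(\omega)\cdot\xi_0\big)
\]
are uniformly smooth and uniformly concave.

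If $|\zeta|\ge C(1+\tau)$, integration by parts shows that the integral and its first $n+1$ derivatives in $\lambda$ are $O(|\zeta|^{-2n})$. If $|\zeta|\le C(1+\tau)$, then $r_0=O(L)$. In this case stationary phase (needed only if $\tau\ge1$) writes the integral as $(1+\tau)^{-\kappa}e^{i\lambda r_1}c(\lambda)$, with $r_1=O(L)$ and $c$ bounded in $C^{n+1}$. In both cases \eqref{w2} gives \eqref{ind} with $M(\emptyset)\lesssim1$.

\emph{Step 2: three properties of $\Psi$.} The pair $(\tau,\zeta)$ is linear in $x$. If $x_1,z_1\ge0$, then at one of the points $x,z$ the quantity $1+\tau+|\zeta|$ is at least half its value at $x+z$. At both points $\tau$ is at most its value at $x+z$. Hence $\min\{\Psi(x),\Psi(z)\}\le2^n\Psi(x+z)$ for $\Psi=\Psi_{\theta,\omega}$, and so
\begin{equation}\label{P1}
\Psi(x)\Psi(z)\le2^n\Psi(x+z)\big(\Psi(x)+\Psi(z)\big).
\end{equation}

Next let $j\in I$ and $r>0$, and suppose that $\mu_I\le\theta\le\max\{\mu_I,r^{-1/2}\}$. We claim that, for all $w\in\R^n$,
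\begin{equation}\label{P2}
\int_{0<z_1<r}\Psi_{\theta,\omega}(z)|W_j(w\pm z)|\,dz\lesssim\mu_I^a\|W_j\|_{p,1}.
\end{equation}
If $r\ge\mu_I^{-2}$, then $\theta=\mu_I$. We have $\Psi_{\theta,\omega}\le\theta^{n-1}(1+\tau+|\zeta|)^{-\kappa}$, and $z\mapsto(\tau,\zeta)$ has Jacobian $\theta^{n+1}$. So
\[
\|\Psi_{\theta,\omega}\|_{L^{p',\infty}}\lesssim\theta^{n-1-\frac{n+1}{p'}}=\theta^a,
\]
which gives \eqref{P2}. If $r\le\mu_I^{-2}$, then $\tau\le1$ in the integral, so $\int\Psi_{\theta,\omega}(z)\,dz'\lesssim1$. Bernstein's inequality in $z'$ and H\"older's inequality in $z_1$ bound the left side of \eqref{P2} by a multiple of
\[
\mu_j^{\frac{n-1}p}r^{\frac1{p'}}\|W_j\|_p\le\mu_I^{\frac{n-1}p-\frac2{p'}}\|W_j\|_p=\mu_I^a\|W_j\|_p .
\]

Finally, let $\theta_1\le\theta$, and let $\omega_1$ run over a $\theta_1$-separated subset of $B(\omega,12\theta)$. If $\theta_1=\theta$ or $x_1\theta_1^2\ge1$, then
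\begin{equation}\label{P3}
\sum_{\omega_1}\Psi_{\theta_1,\omega_1}(x)\lesssim\Psi_{\theta,\omega}(x).
\end{equation}
In the first case there are $O(1)$ terms, each comparable to the right side. In the second case
\[
\Psi_{\theta_1,\omega_1}(x)\sim x_1^{-\kappa}\big(1+|x'/x_1-v(\omega_1)|/\theta_1\big)^{-n},
\]
and likewise for $\Psi_{\theta,\omega}$. The sum is always $O(x_1^{-\kappa})$, since $n>n-1$. If $\delta=|x'/x_1-v(\omega)|\gg\theta$, it is at most a multiple of $x_1^{-\kappa}(\theta/\theta_1)^{n-1}(\theta_1/\delta)^n\le x_1^{-\kappa}(\theta/\delta)^n$. This proves \eqref{P3}.

\emph{Step 3: the recursion.} Take $x,y,\theta,\omega,b$ as in \eqref{ind}, and any $j\in I$. Put $r=x_1-y_1$ and
\[
\theta_1=\min\{\theta,\max\{\mu_I,r^{-1/2}\}\}\ge\max\{\mu_I,L^{-1/2}\}.
\]
On the support of $\psi$, decompose $b=\sum_{\omega_1}b_{\omega_1}$ by a partition of unity. Here the points $\omega_1\in B(\omega,12\theta)$ are $\theta_1$-separated with $|\omega_1|\le\frac12$, and $b_{\omega_1}$ is a bounded multiple of a $(\theta_1,\omega_1)$-bump supported in $B(\omega_1,2\theta_1)$. Let $\tilde b_{\omega_1}$ be a bounded multiple of a $(\theta_1,\omega_1)$-bump that equals $1$ on $B(\omega_1,6\theta_1)$.

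The operator $\cU$ does not enlarge the Fourier support in $x'$. As $\lambda\ge\frac14$, the potentials together move $\xi'/\lambda$ by at most $4\mu_I\le4\theta_1$. Therefore
\[
\cU_Ib_{\omega_1}(D'/\lambda)=\big(\cU_{I_j^-}\tilde b_{\omega_1}(D'/\lambda)\big)\,W_j\,\big(\cU_{I_j^+}b_{\omega_1}(D'/\lambda)\big).
\]
In the kernel of this product the intermediate point $z$ satisfies $y_1<z_1<x_1$. So \eqref{ind} applies to both factors, and the $A_L$ norm of the kernel is at most a multiple of
\[
M(I_j^-)M(I_j^+)\int_{y_1<z_1<x_1}\Psi_{\theta_1,\omega_1}(x-z)|W_j(z)|\Psi_{\theta_1,\omega_1}(z-y)\,dz .
\]
By \eqref{P1} and \eqref{P2}, the integral is $O(\mu_I^a\|W_j\|_{p,1}\Psi_{\theta_1,\omega_1}(x-y))$. If $\theta_1<\theta$ then $r\theta_1^2\ge1$, so \eqref{P3} applies in all cases. Summing over $\omega_1$, we get
\[
M(I)\lesssim\mu_I^a\|W_j\|_{p,1}M(I_j^-)M(I_j^+).\qedhere
\]
\end{proof}

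\subsection{The proof of Proposition \ref{key}}\label{s53}
Let $\cR_I$ be the product $\cR W_i\cR\cdots W_{i'}\cR$ over $I$. We apply Lemma \ref{tree} to $M(I)=\|\cR_I\|_g$ and $c_i=N_g(W_i)$. Let $c_0>0$ be a small constant. If $\mu_I>c_0$, Lemma \ref{comp} gives the second alternative. By \eqref{w3}, it remains to prove that
\begin{equation}\label{goal}
\|\cR_I(x,y)\|_{A_{\br{x-y}}}\le C^{|I|+1}\gamma(x-y)\prod_{i\in I}\mu_i^a\|W_i\|_{p,1}\qquad\text{if }\mu_I\le c_0 .
\end{equation}
Take a finite smooth partition $1=\beta_0+\sum_e\beta_e$ on $\R^n$. Here $\beta_0$ vanishes near the unit sphere, the $e$ are unit vectors, and $\beta_e$ is supported in $B(e,\frac1{10})$. Multiply $\cR_I$ on the right by $\beta(D/\lambda)$, where $\beta$ is one of these functions. Since the potentials move $\xi/\lambda$ by at most $4c_0$, each of the other factors $\cR$ may be replaced by $\cR\tilde\beta(D/\lambda)$. Here $\tilde\beta_0$ still vanishes near the unit sphere, and $\tilde\beta_e$ is supported in $B(e,\frac14)$.

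For $\beta=\beta_0$, each factor is a multiplier of order $-2m$ that is smooth in $\lambda$. The $A_1$ norm of its kernel is $O(\gamma_0(x))$, where $\gamma_0(x)=|x|^{2m-n}\br x^{-n}$. We have $\gamma_0*\gamma_0\lesssim\gamma_0\le\gamma$ and $\|W_i\|_\infty\lesssim\mu_i^{n/p}\|W_i\|_p\le\mu_i^a\|W_i\|_p$. This gives the bound in \eqref{goal} for this part.

For $\beta=\beta_e$, rotate so that $e=(1,0)$. On $B(e,\frac14)$, the function $|\xi|^{2m}-1$ is a smooth positive multiple of $\xi_1-h(\xi')$. The symbol of $i\cU$ is
\[
\chi(\lambda)\psi(\xi'/\lambda)\big(\xi_1-\lambda h(\xi'/\lambda)-i0\big)^{-1}.
\]
So each factor is $\cU$ composed with convolution by a kernel $c(\lambda,w)$ such that $\|c(\cdot,w)\|_{A_1}$ decreases rapidly in $w$. Write these convolutions as superpositions of translations, and commute all translations to the right. We obtain a superposition of the kernels in Lemma \ref{oneway}, with translated potentials, evaluated at $(x,y+w)$, where $w$ is the sum of the translation vectors $w_l$. Translation changes neither the norm of $W_i$ nor the support of $\widehat W_i$. Passing from $\br{x-y-w}$ to $\br{x-y}$ in Lemma \ref{oneway} costs at most
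\[
\br w^{n-1+\kappa}\le\prod_l\br{w_l}^{n-1+\kappa},
\]
which is absorbed by the decay of $c$. This proves \eqref{goal} and the proposition.

\section{The proof of Theorem \ref{sharp}}\label{s6}

\subsection{Sufficiency}\label{spos}
By Theorem \ref{main} we may assume that $\alpha<s$. Put $\kappa'=\alpha+2m-1<\kappa$. Then \eqref{thr} says exactly that $\sigma\le\frac{2m\kappa'+m-n}{2m-1}$, and in particular $\kappa'\ge\frac n{2m}-\frac12$. Section \ref{s3} applies with $V_0=V$ and $V_1=0$. So it remains to check the hypothesis of Lemma \ref{osc} for large $\Lambda$.

For large $\Lambda$ we have $\|V^\Lambda\|_\cY\le\varepsilon_0$. We work in the rescaled variables and put $f_y=R_{V^\Lambda}(-1)^n\delta_y$. This function is real and $O(e^{-c|\cdot-y|/2})$. As in Lemma \ref{dens}, the rescaled spectral density is a fixed smooth multiple of $\operatorname{Im}\br{\cR_{V^\Lambda}f_y,f_x}$. Put
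\[
r=L+\br{x-y},\qquad r_0=\min\{r,\Lambda\}.
\]
The free term satisfies $[\br{\cR f_y,f_x}]_L\lesssim r^{-\kappa}$. We shall prove that
\begin{equation}\label{aim}
[\br{(\cR_{V^\Lambda}-\cR)f_y,f_x}]_L\lesssim J:=r_0^{s-\alpha}r^{-\kappa}(r_0/\Lambda)^{\frac12}.
\end{equation}
This is enough. Indeed $J\le r^{-\kappa'}\min\{r/\Lambda,\Lambda/r\}^\delta$ for some $\delta>0$. For $L=L_\Lambda$ and $\Lambda\ge\Lambda_*$ we have $r/\Lambda\sim|t|\Lambda^{2m-1}$, so the last factor is summable, and so is $L_\Lambda^{\kappa'-\kappa}$.

Write $V^\Lambda=\sum_\nu W_\nu$ over dyadic $1\le\nu\le\Lambda$, with $W_1=S_{1/\Lambda}V^\Lambda$ and $W_\nu=\Delta_{\nu/\Lambda}V^\Lambda$ for $\nu>1$. Since $V\in C^\alpha$ has compact support,
\begin{equation}\label{Wnu}
|W_\nu(z)|+\Big|\sum_{\nu'\ge\nu}W_{\nu'}(z)\Big|\lesssim_N\nu^{-\alpha}\Lambda^{-2m}\br{z/\Lambda}^{-N}.
\end{equation}
Let $b=\br{\cR W_{\nu_1}\cR\cdots W_{\nu_k}\cR f_y,f_x}$ and $\Pi=\nu_1\cdots\nu_k$. We give two bounds for $b$. First, Proposition \ref{key} with $\mu_i=\nu_i/\Lambda$ and $g=\Lambda^{-\frac{n+1}2}\br{z/\Lambda}^{-n}$ gives
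\begin{equation}\label{b1}
[b]_L\le C^k\Lambda^{-k(a-s)}\Pi^{a-\alpha}r^{-\kappa}.
\end{equation}

Second, let $j\le n$, and let $w=\br{z/\Lambda}^{-N}$ with $N$ large. The weighted estimates for the free resolvent \cite{Ag,FSWY} say that $\br z^{-N}\partial_\lambda^jR_0^+(\lambda^{2m})\br z^{-N}$ has norm $O(\lambda^{1-2m})$ on $L^2$ for $\lambda\ge1$. Rescaling this, and using \eqref{free}, we get
\[
\|w\,\partial_\lambda^j\cR\,w\|_{2\to2}\lesssim\Lambda^{j+1},\qquad\|w\,\partial_\lambda^j(e^{-i\lambda|y|}\cR f_y)\|_2\lesssim\Lambda^{j+\frac12}\br{y/\Lambda}^{-\kappa}.
\]
Put $r_1=|x|+|y|$. With \eqref{Wnu} it follows that
\[
|\partial_\lambda^j(e^{-i\lambda r_1}b)|\le C^k\Lambda^{j-k(2m-1)}\Pi^{-\alpha}\Big(\frac\Lambda{\Lambda+r_1}\Big)^\kappa,\qquad j\le n .
\]
By Cauchy--Schwarz and Parseval, the $A_\Lambda$ norm of $e^{-i\lambda r_1}b$ is at most a multiple of $\Lambda^{1/2}$ times the bound for $j=0$. By \eqref{w2} the same holds for $\|b\|_{A_{\Lambda+r_1}}$. Now \eqref{w1} gives
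\begin{equation}\label{b0}
[b]_L\le C^k\Lambda^{\frac12-k(2m-1)}\Pi^{-\alpha}(r_0/r)^\kappa .
\end{equation}

Recall that $a-s>\frac12$ and $\kappa-s=2m-1$. If $\Pi\le r_0$, then \eqref{b1} gives
\[
[b]_L\le C^k\Lambda^{-\frac{k-1}2}(\Pi/r_0)^{a-\alpha}J .
\]
If $\Pi>r_0$, then \eqref{b0} gives
\[
[b]_L\le C^k\Lambda^{\frac12-(k-1)(2m-1)}J .
\]
There are $(1+\log_2\Lambda)^k$ tuples of length $k$. So for large $\Lambda$ the terms with $k\ge2$ sum to $O(J)$. The terms with $k=1$ and $\nu\le r_0$ form a geometric series with sum $O(J)$. Terms with $k=1$ and $\nu>r_0$ occur only if $r_0=r<\Lambda$. By \eqref{Wnu} their total is at most a multiple of
\[
r^{-\alpha}\Lambda^{-2m}\int\br{x-z}^{-\kappa}\br{z/\Lambda}^{-N}\br{z-y}^{-\kappa}dz\lesssim r^{-\alpha}\Lambda^{1-2m}\le J .
\]
This proves \eqref{aim}.

\subsection{Necessity}
Let $\mathcal C$ be the Banach space of real $C^\alpha$ functions supported in the closed unit ball. By Section \ref{s21} and scaling, $R_0(z):L^{q'}\to L^q$ is bounded uniformly in $z$. So for $V$ in a small closed ball $\mathcal B\subset\mathcal C$ around $0$, zero is regular and $P_{ac}(H)=I$. Assume that \eqref{est} holds for each $V\in\mathcal B$, with a constant depending on $V$.

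Let $x=(3,0)$, $y=(-3,0)$ and $t=\Lambda^{1-2m}$ with $\Lambda\ge1$. Take a real radial $\phi_0\in C_0^\infty(\R^n\setminus\{0\})$ equal to $1$ where $3\le m|\xi|^{2m-1}\le4$. Put
\[
u(\tau,w)=\Big(\frac\Lambda{2\pi}\Big)^n\int e^{i\Lambda(w\cdot\xi-\tau|\xi|^{2m})}\phi_0(\xi)\,d\xi,\qquad F_\Lambda(V)=\br{e^{-itH}u(0,\cdot-y),u(0,\cdot-x)}.
\]
The function $u(0,\cdot)$ is an $L^1$-normalized Schwartz bump of width $1/\Lambda$. So \eqref{est} gives $|F_\Lambda(V)|\le C_V\Lambda^b$, where $b=(n-\sigma)\frac{2m-1}{2m}>0$. Each $F_\Lambda$ is continuous on $\mathcal C$. By Baire's theorem, $|F_\Lambda|\lesssim\Lambda^b$ uniformly in $\Lambda$ on some ball of $\mathcal C$.

Let $P_\Lambda(V)$ be the sum of the terms of order at most $n$ in the Duhamel expansion of $F_\Lambda(V)$. On bounded subsets of $\mathcal C$,
\[
|F_\Lambda-P_\Lambda|\lesssim t^{n+1}\|u(0,\cdot)\|_2^2\lesssim1 .
\]
So the polynomial $P_\Lambda$, of degree at most $n$, is $O(\Lambda^b)$ on a fixed ball. By Lagrange interpolation along lines, it is $O(\Lambda^b)$ on the unit ball, and so is its linear part. That is,
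\begin{equation}\label{lin}
\Big|\int V\Theta\,dz\Big|\lesssim\Lambda^b\|V\|_{C^\alpha},\qquad\Theta(z)=t\int_0^1u(1-\tau,x-z)u(\tau,z-y)\,d\tau .
\end{equation}

For $|z|\le1$, both $r_1=|x-z|$ and $r_2=|z-y|$ lie in $[2,4]$. For $2\le|w|\le4$ and small $\tau$, $u(\tau,w)$ decreases rapidly in $\Lambda$. For the other $\tau\le1$, stationary phase gives
\[
u(\tau,w)=\Lambda^{\frac n2}\exp\Big(i\Lambda c_m|w|^{\frac{2m}{2m-1}}\tau^{-\frac1{2m-1}}\Big)\big(c(\tau,w)+O(\Lambda^{-1})\big).
\]
Here $c_m>0$, and $c$ is smooth and nonzero wherever $\phi_0\ne0$ at the critical point, which satisfies $2m\tau|\xi|^{2m-1}=|w|$. The resulting phase in $\Theta$ is strictly convex in $\tau$, with critical point $\tau=r_2/(r_1+r_2)$. There both frequencies satisfy $2m|\xi|^{2m-1}=r_1+r_2\in[6,8]$, so $\phi_0=1$. Hence
\[
\Theta(z)=t\Lambda^{n-\frac12}e^{i\Lambda\psi_0(z)}\big(c_1(z)+O(\Lambda^{-\frac12})\big),\qquad|z|\le1,
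\]
with $\psi_0$ smooth and real, and $c_1$ smooth and nonvanishing. Apply \eqref{lin} to the real and imaginary parts of $\varphi(z)^2\overline{c_1(z)}e^{-i\Lambda\psi_0(z)}$, whose $C^\alpha$ norms are $O(\Lambda^\alpha)$. We obtain $\Lambda^{n+\frac12-2m}\lesssim\Lambda^{b+\alpha}$ for all large $\Lambda$, which is \eqref{thr}.

\appendix
\section{The proof of Lemma \ref{agmon}}

The operator $R_0^+(E)V$ on $\cX^*$ is the transpose of a compact operator, so $\mathcal N_E$ is finite dimensional. Let $u\in\mathcal N_E$, $f=Vu\in L^{q'}$ and $E=\lambda^{2m}$. The number $\br{R_0^+(E)f,f}=-\int V|u|^2$ is real. So the restriction of $\hat f$ to $\{|\xi|=\lambda\}$, which exists by the Tomas--Stein theorem, vanishes. It follows that $R_0^+(E)\beta(D)f=R_0^-(E)\beta(D)f$ for all $\beta\in C_0^\infty$, and also for $\beta=1$.

Given a unit vector $e$, choose $\beta\in C_0^\infty$ equal to $0$ near $\lambda e$ and to $1$ near $-\lambda e$. Then
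\[
u=-T_ef,\qquad T_e=R_0^+(E)\beta(D)+R_0^-(E)(1-\beta(D)).
\]
The operator $T_e$ is bounded from $L^{q'}$ to $L^q$, and its kernel decreases rapidly at infinity in a cone around $e$. Indeed, if $R_0^\pm(E)$ is localized in frequency to a small neighborhood of $\lambda e'$, with $|e'|=1$, then its kernel decreases rapidly outside a small cone around $\pm e'$. This follows from the factorization in Section \ref{s53} and non-stationary phase.

Cover $\R^n$ by finitely many narrower cones, and split $f$ at $|z|=cr$ with $c>0$ small. For large $r$ and every $N$ we get
\[
\|u\|_{L^q(|x|>r)}\le C\|V\|_{L^{\frac n{2m}}(|x|>cr)}\|u\|_{L^q(|x|>cr)}+C_Nr^{-N}.
\]
The coefficient of the first term tends to zero as $r\to\infty$. Iteration gives $\|u\|_{L^q(|x|>r)}=O(r^{-N})$ for all $N$. In particular $u\in L^2$. Since $(-\Delta)^mu=Eu-Vu\in H^{-m}$, we have $u\in H^m$ and $Hu=Eu$.

Finally, choose $\Lambda$ so large that $\|V^\Lambda\|_\cY\le\varepsilon_0$. Then $u=(E+\Lambda^{2m})^nR_V(-\Lambda^{2m})^nu$. By Lemma \ref{small} the last operator has a bounded, exponentially decaying kernel, and the pointwise bound follows. \qed

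\end{document}
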